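\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Hps}{\mathcal{H}^{s,p}_{FIO}(\Rn)}
\newcommand{\HpsM}{\mathcal{H}^{s,p}_{FIO}(M)}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Local smoothing via the X-ray transform]{Local smoothing on manifolds via the X-ray transform}
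\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local smoothing estimates of Liu, Rozendaal, Song and Yan, for wave equations on compact manifolds and for Fourier integral operators with cinematic curvature, with data in the Hardy spaces for Fourier integral operators. The proof covers all dimensions $n\geq2$ and all $2<p<\infty$, and it assumes no decoupling theorem. We derive the necessary $\ell^{p}$ decoupling inequality from an elementary bound for the X-ray transform and the positivity of Gaussian averages of the Wigner function. Multilinear Kakeya estimates, broad--narrow analysis and induction on the dimension are not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article gives a new proof of the main theorem of \cite{LRSY}, including the decoupling inequality on which that theorem depends.

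\subsection{Setting}

Fix a compact Riemannian manifold $(M,g)$ of dimension $n\geq2$, and let $u$ solve
\begin{equation}\label{eq:wave}
(\partial_{t}^{2}-\Delta_{g})u=0,\qquad u(0)=u_{0},\quad \partial_{t}u(0)=u_{1}.
\end{equation}
For $2\leq p\leq\infty$, the relevant exponents are
\[
s(p):=\frac{n-1}{2}\Big(\frac12-\frac1p\Big),\qquad
d(p):=\begin{cases}s(p)&\text{if }p\leq\frac{2(n+1)}{n-1},\\ 2s(p)-\frac1p&\text{if }p\geq\frac{2(n+1)}{n-1}.\end{cases}
\]
For $2<p<\infty$, an $L^{p}$ bound for $u$ at a fixed time costs $2s(p)$ derivatives \cite{SSS}. Sogge \cite{Sogge91} discovered that integration in time lowers this cost, and Beltran, Hickman and Sogge \cite{BHS} proved that $d(p)+\veps$ derivatives are then enough.

\subsection{Local smoothing for wave equations}

Liu, Rozendaal, Song and Yan strengthened the result of \cite{BHS}, following work of Rozendaal \cite{Roz} on $\Rn$. They replaced the space of data $W^{s+s(p),p}(M)$ by the larger Hardy space for Fourier integral operators $\HpsM$, which is recalled in Section \ref{sec:spaces}. Their main theorem is \cite[Theorem 1.1]{LRSY}:

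\begin{theorem}\label{thm:wave}
For all $p\in(2,\infty)$ and $\veps,t_{0}>0$, the solution of \eqref{eq:wave} obeys
\[
\|u\|_{L^{p}(M\times[-t_{0},t_{0}])}\leq C\big(\|u_{0}\|_{\HT^{d(p)-s(p)+\veps,p}_{FIO}(M)}+\|u_{1}\|_{\HT^{d(p)-s(p)-1+\veps,p}_{FIO}(M)}\big),
\]
with $C$ independent of $u_{0}$ and $u_{1}$.
\end{theorem}

\subsection{Local smoothing for Fourier integral operators}

We also prove the following more general statement, which contains \cite[Theorem 1.3]{LRSY}. The terminology is explained in Appendix \ref{sec:FIO}.

\begin{theorem}\label{thm:FIO}
Let $N$ be a Riemannian manifold of dimension $n+1$. Suppose that $T\in I^{m-1/4}(M,N;\Ca)$ has a compactly supported kernel, and that $\Ca$ satisfies the cinematic curvature condition. Then $T:\HpsM\to L^{p}(N)$ is bounded whenever $p\in(2,\infty)$ and $s>m+d(p)-s(p)$.
\end{theorem}

\subsection{Wolff-type inequalities}

These theorems are essentially equivalent to $\ell^{p}$ decoupling inequalities of the kind introduced by Wolff \cite{Wolff}; see \cite{Roz,LRSY}. The proof in \cite{LRSY} quotes the variable-coefficient decoupling inequality of \cite{BHS}. That inequality comes from the constant-coefficient theorems of Bourgain and Demeter \cite{BD15,BD17}, by an induction over a class of rescaled phases. Those theorems in turn rest on the multilinear estimates of \cite{BCT}, the broad--narrow method of \cite{BG}, an induction on the dimension and a multiscale iteration.

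To our knowledge, this has been the only route in general dimensions. There are other proofs of decoupling for the parabola, for instance \cite{GMW,Du}. Oh \cite{Oh} found a short proof of $\ell^{p}$ decoupling for paraboloids in $\R^{3}$; in higher dimensions his argument takes the restriction conjecture as input. The estimates of Rozendaal and Schippa \cite{RS} allow rough coefficients, but are sharp only from $\HT^{s,p}_{FIO}$ to $L^{q}$ with $q>p$. OpenAI's proof of the local smoothing conjecture, as presented in \cite{Wang}, concerns the Euclidean equation with Sobolev data.

We replace the chain of results leading to \cite{BD15,BD17} by one inequality. Take a solution of a Schr\"{o}dinger equation on $\R^{n-1}$, and blur its phase-space density at scale $a$ in position and scale $b$ in frequency. Let $S(a,b)$ be the integral of the $\frac{n+1}{n-1}$-th power of the result, averaged over time. We show that
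\begin{equation}\label{eq:intro}
S(a,Lb)\leq C\,S(a,b)^{1/2}S(La,Lb)^{1/2}
\end{equation}
for $ab\geq1$ and $a/b$ at most the length of the time interval, with $C$ independent of $L\geq2$. Behind this is only the fact that two points determine a line.

When \eqref{eq:intro} is iterated, the time scale $a/b$ grows by a factor $L$ at each step, while $\log_{L}(ab)$ performs a symmetric random walk. The uncertainty principle forces the walk to reflect at $0$, at the cost of a power of $L$. Reflections are rare, so the total loss is subpolynomial. This is the $\ell^{p}$ decoupling inequality for paraboloids of any signature. We do not obtain the stronger $\ell^{2}$ inequality of \cite{BD15}, which is not needed here.

We have not found \eqref{eq:intro} or this iteration in the literature. The other ingredients have the following sources.
\begin{itemize}
\item The X-ray estimate is due to Drury \cite{Drury} and Christ \cite{Christ}. We include a proof, by the method of Carlson's inequality \cite{Carlson}. Incidence bounds of this two-point type were used for decoupling, in a smaller range of $p$, by {\L}aba and Wolff \cite{LW}.
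\item The identities for the Wigner function are classical \cite{Folland}. Its link with the X-ray transform is used in restriction theory in \cite{BGNO}. Gaussian filters and a scalar comparison argument also appear, in a different form, in the proof described in \cite{Wang}.
\item The passage to variable coefficients follows the idea of Pramanik and Seeger \cite{PS} and of \cite{BHS} (see also \cite{ILX}): straighten the rays and decouple a little at a time. We localize once, to a set of fixed size. Each step is then an inequality between unweighted norms of pieces of one function, so no class of phases has to be tracked and no cone decoupling theorem is needed.
\item The bound for a single sector is the kernel estimate of \cite{SSS}. Its combination with the $\HT^{s,p}_{FIO}$ norm is the idea of \cite{Roz,LRSY}.
\end{itemize}
Beyond textbook analysis, we quote only the basic properties of the function spaces listed in Section \ref{sec:spaces} and the two classical facts in Appendix \ref{sec:FIO}. None of these involves a space-time estimate.

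\subsection{Organization}

Section \ref{sec:spaces} recalls the function spaces. In Section \ref{sec:densities} we prove and iterate \eqref{eq:intro}, and Section \ref{sec:decoupling} converts the outcome into a decoupling inequality. Theorems \ref{thm:FIO} and \ref{thm:wave} are proved in Sections \ref{sec:smoothing} and \ref{sec:wave}.

\subsection{Notation and terminology}

Manifolds are smooth and have no boundary. We put
\[
l:=n-1,\qquad r:=\frac{n+1}{n-1},\qquad\text{so that}\qquad l(r-1)=2,\quad r'-1=\frac{l}{2},
\]
where $r'$ is the conjugate exponent. We abbreviate $L^{p}$ norms over a whole Euclidean space to $\|\cdot\|_{p}$. Also, $\lb x\rb:=(1+|x|^{2})^{1/2}$, $|x|_{\infty}:=\max_{i}|x_{i}|$, and $\eta=(\eta',\eta_{n})\in\R^{l}\times\R$ for $\eta\in\Rn$. The Fourier transform is $\F f(\xi)=\wh{f}(\xi)=\int e^{-ix\cdot\xi}f(x)\ud x$, and $\chi(D)$ is the multiplier with symbol $\chi$. The usual class of symbols of order $m$ is $S^{m}$. A quantity is $O(\la^{-\infty})$ if it is $O(\la^{-k})$ for every $k$.

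\section{Hardy spaces for Fourier integral operators}\label{sec:spaces}

These spaces originate in \cite{Smith,HPR}. In this section $2<p<\infty$ and $s\in\R$.

\subsection{Definitions}

Let $(\ph_{\w})_{\w\in S^{n-1}}\subseteq C^{\infty}(\Rn)$ be the parabolic cutoffs of \cite[Section 2.1]{Roz}. As recorded there, $|\ph_{\w}(\eta)|\lesssim|\eta|^{l/4}$, and there is an $\mathfrak{m}\in S^{l/4}$ such that, for $|\eta|\geq1$,
\begin{equation}\label{eq:phi}
\ph_{\w}(\eta)=0\ \text{ if }\ \Big|\frac{\eta}{|\eta|}-\w\Big|>2|\eta|^{-1/2},\qquad \mathfrak{m}(\eta)\int_{S^{n-1}}\ph_{\w}(\eta)\ud\w=1.
\end{equation}
With $q\in C^{\infty}_{c}(\Rn)$ equal to $1$ for $|\eta|\leq2$, the space $\Hps$ is defined by the norm
\[
\|f\|_{\Hps}:=\|q(D)\lb D\rb^{s}f\|_{p}+\Big(\int_{S^{n-1}}\|\ph_{\w}(D)\lb D\rb^{s}f\|_{p}^{p}\ud\w\Big)^{1/p}.
\]
On $M$, fix finitely many charts $\kappa$ and cutoffs $\psi_{\kappa}$ supported in them, with $\sum_{\kappa}\psi_{\kappa}^{2}=1$. Then $\|f\|_{\HpsM}$ is the $\ell^{p}$ sum of the $\Hps$ norms of the $(\psi_{\kappa}f)\circ\kappa^{-1}$. The half densities of \cite{LRSY} are identified with functions by means of the Riemannian density.

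\subsection{Basic properties}

We use two properties of these spaces.
\begin{enumerate}
\item[(H1)] $\Hps$ embeds continuously in $W^{s-s(p),p}(\Rn)$ \cite[Theorem 7.4]{HPR}.
\item[(H2)] If $\chi$ is a diffeomorphism between open subsets of $\Rn$ and $\psi$ is smooth with compact support in its range, then $f\mapsto(\psi f)\circ\chi$ is bounded on $\Hps$. This is a special case of \cite[Theorem 6.10]{HPR} for $s=0$, and of \cite[Proposition 3.3]{Roz} in general.
\end{enumerate}
The first serves only to discard negligible errors, and the second only to pass between charts.

\section{Phase-space densities}\label{sec:densities}

This section is the core of the proof. Fix a real, symmetric, invertible $l\times l$ matrix $B$, on which constants may depend, and set $Q(\xi):=\frac12B\xi\cdot\xi$.

\subsection{Definitions}

Let $G_{\Sigma}$ be the centered Gaussian probability measure on $\R^{l}\times\R^{l}$ with covariance form $\Sigma\geq0$. Thus $G_{\Sigma}*G_{\Sigma'}=G_{\Sigma+\Sigma'}$. For $a,b\geq0$ we write $\Sigma_{a,b}(y,\eta):=a^{2}|y|^{2}+b^{2}|\eta|^{2}$ and $G_{a,b}:=G_{\Sigma_{a,b}}$. For a function $h$ on $\R^{l}\times\R^{l}$ and $t\in\R$, set
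\[
h_{t}(x,\xi):=h(x+tB\xi,\xi),\qquad Xh(x,t):=\int_{\R^{l}}h_{t}(x,\xi)\ud\xi.
\]
The Wigner function of $v\in\Sw(\R^{l})$ is
\[
W(x,\xi):=(2\pi)^{-2l}\int_{\R^{l}}e^{ix\cdot\eta}\,\wh{v}(\xi+\tfrac{\eta}{2})\,\overline{\wh{v}(\xi-\tfrac{\eta}{2})}\ud\eta.
\]
Since $Q(\xi+\frac{\eta}{2})-Q(\xi-\frac{\eta}{2})=B\xi\cdot\eta$, the Wigner function of $e^{itQ(D)}v$ is $W_{t}$. The densities that we study are
\[
\rho^{t}_{a,b}:=W_{t}*G_{a,b}.
\]
No constant below depends on $v$.

\subsection{Basic properties}

If $ab=1/2$, then the parallelogram law gives
\[
\tfrac{a^{2}}{2}|\eta|^{2}+\tfrac{1}{2b^{2}}|\zeta-\xi|^{2}=\tfrac{1}{4b^{2}}\big(|\zeta+\tfrac{\eta}{2}-\xi|^{2}+|\zeta-\tfrac{\eta}{2}-\xi|^{2}\big).
\]
So the integral defining $\rho^{t}_{a,b}$ factors in the variables $\zeta\pm\frac{\eta}{2}$, and we obtain Husimi's formula
\begin{equation}\label{eq:Husimi}
\rho^{t}_{a,b}(x,\xi)=(2\pi b^{2})^{-l/2}\big|e^{-|D-\xi|^{2}/(4b^{2})}e^{itQ(D)}v(x)\big|^{2}\qquad(ab=\tfrac12).
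\end{equation}
Increasing $a$ or $b$ amounts to a further convolution with a probability measure. Hence $\rho^{t}_{a,b}\geq0$ whenever $ab\geq1/2$, and $\|\rho^{t}_{a,b}\|_{r}$ is nonincreasing in $a$ and in $b$. Positivity also gives a pointwise comparison.

\begin{lemma}\label{lem:compare}
If $ab\geq1$ and $\Sigma_{a,b}\leq\Sigma\leq A\Sigma_{a,b}$, then $\rho^{t}_{a,b}\leq(2A)^{l}\,W_{t}*G_{\Sigma}$.
\end{lemma}
\begin{proof}
Let $\Sigma_{0}:=\frac12\Sigma_{a,b}$. Then $\Sigma_{0}\leq\Sigma-\Sigma_{0}\leq2A\Sigma_{0}$, so the formula for Gaussian densities gives $G_{\Sigma_{0}}\leq(2A)^{l}G_{\Sigma-\Sigma_{0}}$. Convolve both sides with $W_{t}*G_{\Sigma_{0}}\geq0$.
\end{proof}

\subsection{The X-ray transform}

The next lemma is a consequence of the Drury--Christ estimate, which we prove along the way. It is the only place where the invertibility of $B$ enters.

\begin{lemma}\label{lem:Xray}
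For all measurable $h\geq0$ one has $\|Xh\|_{r}\lesssim\|h\|_{r}^{1/2}\|h\|_{1}^{1/2}$.
\end{lemma}
\begin{proof}
Let $0\leq\phi\in C_{c}(\R)$, $t'\in\R$ and $\delta>0$. As $\int(\delta+|t-t'|)^{-2}\ud t=2/\delta$, H\"{o}lder's inequality gives
\begin{align*}
\Big(\int\phi\Big)^{r'}&\leq\Big(\frac{2}{\delta}\Big)^{l/2}\int\phi(t)^{r'}(\delta+|t-t'|)^{l}\ud t\\
&\lesssim\delta^{l/2}\int\phi^{r'}+\delta^{-l/2}\int\phi(t)^{r'}|t-t'|^{l}\ud t.
\end{align*}
Optimizing in $\delta$ and $t'$, we get
\[
\Big(\int\phi\Big)^{2r'}\lesssim\Big(\int\phi^{r'}\Big)\inf_{t'}\int\phi(t)^{r'}|t-t'|^{l}\ud t\leq\iint\phi(t)^{r'}\phi(t')^{r'}|t-t'|^{l}\ud t\ud t'.
\]
Given $0\leq F\in C_{c}(\R^{l+1})$, apply this to $\phi(t)=F(x-tB\xi,t)$, whose integral is $X^{*}F(x,\xi)$, and integrate over $(x,\xi)$. The map $(x,\xi)\mapsto(x-tB\xi,x-t'B\xi)$ has Jacobian $|\det B|\,|t-t'|^{l}$, which cancels the weight. Therefore $\|X^{*}F\|_{2r'}\lesssim\|F\|_{r'}$, and by duality $\|Xh\|_{r}\lesssim\|h\|_{(2r')'}$. Since $1/(2r')'=\frac{1}{2r}+\frac12$, H\"{o}lder's inequality completes the proof.
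\end{proof}

\begin{corollary}\label{cor:Xray}
For all measurable $h\geq0$ and all $c\in[\frac12,1]$,
\[
\int_{0}^{1}\|h_{t}*G_{0,1}\|_{r}^{r}\ud t\lesssim\|h\|_{r}^{r/2}\,\|h*G_{c,c}\|_{r}^{r/2}.
\]
\end{corollary}
\begin{proof}
For $\alpha,\beta\in\Z^{l}$, let $h^{\alpha\beta}$ be the restriction of $h$ to the cube $(\alpha,\beta)+[0,1)^{2l}$. Then
\[
h_{t}*G_{0,1}(x,\xi)\lesssim\sum_{\beta}e^{-|\xi-\beta|}\sum_{\alpha}Xh^{\alpha\beta}(x,t),
\]
and for $0\leq t\leq1$ the inner sum has $O(1)$ nonzero terms. By H\"{o}lder's inequality, Lemma \ref{lem:Xray} and the Cauchy--Schwarz inequality,
\[
\int_{0}^{1}\|h_{t}*G_{0,1}\|_{r}^{r}\ud t\lesssim\sum_{\alpha,\beta}\|Xh^{\alpha\beta}\|_{r}^{r}\lesssim\|h\|_{r}^{r/2}\Big(\sum_{\alpha,\beta}\|h^{\alpha\beta}\|_{1}^{r}\Big)^{1/2}.
\]
Finally, $\|h^{\alpha\beta}\|_{1}\lesssim h*G_{c,c}$ at every point of the corresponding cube.
\end{proof}

\subsection{Comparison of scales}

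We first prove \eqref{eq:intro} on a single time interval of length $a/b$.

\begin{proposition}\label{prop:key}
Uniformly in $ab\geq1$, $L\geq2$ and $t'\in\R$,
\[
\frac{b}{a}\int_{0}^{a/b}\|\rho^{t'+t}_{a,Lb}\|_{r}^{r}\ud t\lesssim\|\rho^{t'}_{a,b}\|_{r}^{r/2}\,\|\rho^{t'}_{La,Lb}\|_{r}^{r/2}.
\]
\end{proposition}
\begin{proof}
Set $h:=\rho^{t'}_{a,b}\geq0$. Shearing the Gaussian in the definition of $h$, we find that $h_{t}*G_{0,Lb}=W_{t'+t}*G_{\Sigma}$, where
\[
\Sigma(y,\eta)=\Sigma_{a,Lb}(y,\eta)+b^{2}|\eta-tBy|^{2}.
\]
For $0\leq t\leq a/b$ the last term is $O(\Sigma_{a,b}(y,\eta))$. So Lemma \ref{lem:compare} gives
\[
\rho^{t'+t}_{a,Lb}\lesssim h_{t}*G_{0,Lb}.
\]
Moreover, $\rho^{t'}_{La,Lb}=h*G_{cLa,cLb}$ with $c:=(1-L^{-2})^{1/2}$. Now apply Corollary \ref{cor:Xray} to $\tilde{h}(x,\xi):=h(Lax,Lb\xi)$. One has $\tilde{h}_{t}(x,\xi)=h_{ta/b}(Lax,Lb\xi)$, and the dilation contributes the same factor to both sides.
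\end{proof}

For $K\geq1$, define
\[
\gamma(t):=K^{-2}\lb t/K^{2}\rb^{-2nr-2},\qquad S(a,b):=\int_{\R}\|\rho^{t}_{a,b}\|_{r}^{r}\,\gamma(t)\ud t.
\]
The integral is finite, because $\|\rho^{t}_{a,b}\|_{r}\leq\|W\|_{r}$.

\begin{proposition}\label{prop:iterate}
For each $\veps>0$ one has $S(1,1)\leq K^{\veps}S(K,1/K)$ if $K$ is sufficiently large.
\end{proposition}
\begin{proof}
Let $ab\geq1$, $a/b\leq K^{2}$ and $L\geq2$. The weight $\gamma$ varies by a bounded factor on intervals of length $K^{2}$. Integrating Proposition \ref{prop:key} against $\gamma(t')$ and using the Cauchy--Schwarz inequality, we thus get
\begin{equation}\label{eq:step}
S(a,Lb)\leq C_{0}\,S(a,b)^{1/2}S(La,Lb)^{1/2},
\end{equation}
where $C_{0}$ depends only on $n$ and $B$. Also, Lemma \ref{lem:compare} with $A=L^{2}$ gives
\begin{equation}\label{eq:reflect}
S(a,b)\leq L^{3lr}S(La,b).
\end{equation}

Set $L_{0}:=\max(2,C_{0}^{1/\veps})$ and $J:=3lr/\veps$. For large $K$ we can write $K^{2}=L^{k_{0}}$, with $k_{0}$ a positive integer and $L_{0}\leq L\leq L_{0}^{2}$. For integers $0\leq k\leq k_{0}$ and $j\geq0$, put
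\[
S_{k,j}:=S\big(L^{(j+k)/2},L^{(j-k)/2}\big).
\]
For $k<k_{0}$, the inequalities \eqref{eq:step} and \eqref{eq:reflect} imply
\begin{equation}\label{eq:walk}
S_{k,j}\leq L^{\veps}S_{k+1,j-1}^{1/2}S_{k+1,j+1}^{1/2}\quad(j\geq1),\qquad S_{k,0}\leq L^{\veps J}S_{k+1,1}.
\end{equation}
We claim that
\begin{equation}\label{eq:barrier}
S_{k,j}\leq L^{2\veps(k_{0}-k)+\veps(j-J)^{2}}S_{k_{0},0}.
\end{equation}
This holds for $k=k_{0}$, since $S$ is nonincreasing in both variables. It passes from $k+1$ to $k$ by \eqref{eq:walk}. Indeed, for $j\geq1$ the mean of $(j-1-J)^{2}$ and $(j+1-J)^{2}$ is $(j-J)^{2}+1$, and for $j=0$ one has $J+(1-J)^{2}\leq J^{2}+2$.

For $k=j=0$, \eqref{eq:barrier} yields $S(1,1)\leq L_{0}^{2\veps J^{2}}K^{4\veps}S(K,1/K)$. As $\veps$ was arbitrary, the proposition follows.
\end{proof}

\section{Decoupling for paraboloids}\label{sec:decoupling}

We now deduce the $\ell^{p}$ decoupling theorem of \cite{BD15,BD17}. For a positive integer $K$, divide $[-\frac12,\frac12]^{l}$ into cubes of side $1/K$, and let $\Theta_{K}$ be the set of their centers. For $\nu\in\Theta_{K}$, set
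\[
\Pi_{\nu}:=\{(\xi,\tau)\in\R^{l}\times\R\mid|\xi-\nu|_{\infty}\leq K^{-1},\ |\tau-Q(\xi)|\leq K^{-2}\}.
\]

\begin{theorem}\label{thm:decouple}
Let $p\in(2,\infty)$ and $\veps>0$. If $K$ is sufficiently large, then
\begin{equation}\label{eq:decouple}
\Big\|\sum_{\nu\in\Theta_{K}}F_{\nu}\Big\|_{p}\leq K^{2d(p)+\veps}\Big(\sum_{\nu\in\Theta_{K}}\|F_{\nu}\|_{p}^{p}\Big)^{1/p}
\end{equation}
for all $F_{\nu}\in L^{p}(\R^{l+1})$ with Fourier support in $\Pi_{\nu}$.
\end{theorem}
\begin{proof}
Let $\chi\in C^{\infty}_{c}(\R^{l})$ and $\wh{\beta}\in C^{\infty}_{c}(\R)$ equal $1$ near $[-1,1]^{l}$ and $[-1,1]$, respectively. Set $\chi_{\nu}(\xi):=\chi(K(\xi-\nu))$, and let $P_{\nu}$ be the multiplier with symbol $\chi_{\nu}(\xi)\wh{\beta}(K^{2}(\tau-Q(\xi)))$. Since $\veps$ is arbitrary, it suffices to show that the map $(F_{\nu})_{\nu}\mapsto\sum_{\nu}P_{\nu}F_{\nu}$ has norm $O(K^{2d(p)+\veps})$ from $\ell^{p}(L^{p})$ to $L^{p}$.

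For $p=2$ this follows from Plancherel's theorem, because the symbols have boundedly overlapping supports. The symbols are affine images of the single function $\chi(\xi)\wh{\beta}(\tau-Q(\xi))$, so the kernels are bounded in $L^{1}$. As $2d(\infty)=l$, this settles $p=\infty$. By the Riesz--Thorin theorem it remains to treat $p=2r$, for which $2d(p)=2/p$.

Let $v=\sum_{\nu}\chi_{\nu}(D)v_{\nu}$ with $v_{\nu}\in\Sw(\R^{l})$. We claim that
\begin{equation}\label{eq:Schrodinger}
\int_{\R}\|e^{itQ(D)}v\|_{p}^{p}\,\gamma(t)\ud t\lesssim S(1,1)\leq K^{\veps}S(K,1/K)\lesssim K^{2+\veps}\sum_{\nu}\|v_{\nu}\|_{p}^{p}.
\end{equation}
The middle inequality is Proposition \ref{prop:iterate}.

For the first one, note that $\wh{v}$ is supported in a fixed ball. On that ball, and uniformly in $|\xi|\leq1$, the multiplier $e^{-|D-\xi|^{2}/4}$ is inverted by convolution with a Schwartz function. By \eqref{eq:Husimi} and the Cauchy--Schwarz inequality,
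\[
|e^{itQ(D)}v|^{2}\lesssim\lb\cdot\rb^{-n}*\rho^{t}_{1/2,1}(\cdot,\xi)\lesssim\lb\cdot\rb^{-n}*\rho^{t}_{1,1}(\cdot,\xi),
\]
where the second step holds because $\lb\cdot\rb^{-n}$ is comparable to its convolution with a fixed Gaussian. Young's inequality and integration over $|\xi|\leq1$ give $\|e^{itQ(D)}v\|_{p}^{p}\lesssim\|\rho^{t}_{1,1}\|_{r}^{r}$.

For the last one, consider $e^{-K^{2}|D-\xi|^{2}/4}e^{itQ(D)}\chi_{\nu}(D)$. At the frequency $\nu+\zeta/K$ its symbol is, up to a factor with affine phase,
\[
e^{-|\zeta-K(\xi-\nu)|^{2}/4}e^{itK^{-2}Q(\zeta)}\chi(\zeta).
\]
Integrating by parts $n$ times shows that its kernel has $L^{1}$ norm $O(\lb t/K^{2}\rb^{n}e^{-K|\xi-\nu|})$. By \eqref{eq:Husimi} and H\"{o}lder's inequality,
\begin{align*}
\|\rho^{t}_{K,1/K}\|_{r}^{r}\leq\|\rho^{t}_{K/2,1/K}\|_{r}^{r}&\lesssim K^{lr}\lb t/K^{2}\rb^{np}\int_{\R^{l}}\Big(\sum_{\nu}e^{-K|\xi-\nu|}\|v_{\nu}\|_{p}\Big)^{p}\ud\xi\\
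&\lesssim K^{lr-l}\lb t/K^{2}\rb^{np}\sum_{\nu}\|v_{\nu}\|_{p}^{p}.
\end{align*}
Since $lr-l=2$, integration against $\gamma$ proves \eqref{eq:Schrodinger}.

Finally, for Schwartz functions $F_{\nu}$ one has
\[
\sum_{\nu}P_{\nu}F_{\nu}(\cdot,t')=\int_{\R}K^{-2}\beta(t/K^{2})\,e^{itQ(D)}\sum_{\nu}\chi_{\nu}(D)F_{\nu}(\cdot,t'-t)\ud t.
\]
H\"{o}lder's inequality, a translation in $t'$ and \eqref{eq:Schrodinger} now yield
\begin{align*}
\Big\|\sum_{\nu}P_{\nu}F_{\nu}\Big\|_{p}^{p}&\lesssim\iint\Big\|e^{itQ(D)}\sum_{\nu}\chi_{\nu}(D)F_{\nu}(\cdot,t')\Big\|_{p}^{p}\,\gamma(t)\ud t\ud t'\\
&\lesssim K^{2+\veps}\sum_{\nu}\|F_{\nu}\|_{p}^{p}.\qedhere
\end{align*}
\end{proof}

\section{Local smoothing}\label{sec:smoothing}

This section proves Theorem \ref{thm:FIO}, first in local coordinates. Fix $p\in(2,\infty)$, $s>m+d(p)-s(p)$, and $\veps\in(0,\frac12)$ such that $s>m+d(p)-s(p)+n\veps$.

\subsection{Operators in standard form}\label{subsec:standard}

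Let $\Gamma\subseteq\R^{n+1}\times S^{n-1}$ be compact. Let $a\in S^{m}(\R^{n+1}\times\Rn)$ be supported where $|\eta|\geq1$ and $(z,\eta/|\eta|)\in\Gamma$. Let $\Phi$ be real, smooth and homogeneous of degree one in $\eta$ on a conic neighborhood of $\Gamma$. Assume that, at each point of $\Gamma$,
\begin{equation}\label{eq:curvature}
\operatorname{rank}\partial^{2}_{z\eta}\Phi=n,\qquad\operatorname{rank}\partial^{2}_{\eta\eta}(\vartheta\cdot\partial_{z}\Phi)=n-1,
\end{equation}
where $\vartheta\in\R^{n+1}$ is a constant unit vector with $\partial_{\eta}(\vartheta\cdot\partial_{z}\Phi)=0$ at that point. Then
\[
Tf(z):=\int_{\Rn}e^{i\Phi(z,\eta)}a(z,\eta)\wh{f}(\eta)\ud\eta
\]
is said to be \emph{in standard form}. As $\partial_{z}\Phi\neq0$, the integral converges in the sense of distributions for every compactly supported distribution $f$.

\begin{proposition}\label{prop:standard}
Let $T$ be in standard form and let $E\subseteq\Rn$ be compact. Then $\|Tf\|_{p}\lesssim\|f\|_{\Hps}$ for all $f\in\Hps$ supported in $E$.
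\end{proposition}

We begin with some reductions, and normalize $\|f\|_{\Hps}=1$.

\subsubsection*{Localization}
By a partition of unity, it suffices to find for each point of $\Gamma$ a conic neighborhood such that the proposition holds for symbols supported there. We choose orthonormal coordinates on $\Rn$ and affine coordinates $z=(x,t)$ on $\R^{n+1}$ in which the point is $(0,e_{n})$ and
\begin{equation}\label{eq:normal}
\partial^{2}_{x\eta}\Phi(0,e_{n})=\mathrm{Id},\qquad\partial^{2}_{t\eta}\Phi(0,e_{n})=0.
\end{equation}
By homogeneity, $\partial^{2}_{\eta\eta}\partial_{t}\Phi(0,e_{n})$ annihilates $e_{n}$. So \eqref{eq:curvature} says that
\[
B:=\partial^{2}_{\eta'\eta'}\partial_{t}\Phi(0,e_{n})
\]
is invertible. Fix $K$ such that $K^{\veps}\geq2$ and \eqref{eq:decouple} holds for this $B$. Then fix $\delta_{0}>0$, small in terms of $K$ and $\Phi$ as specified below. We may assume that $|z|\leq\delta_{0}$ and $|\eta'|\leq\delta_{0}\eta_{n}/4$ on the support of $a$. Constants in $\lesssim$ and $O(\la^{-\infty})$ may depend on $K$ and $\delta_{0}$, whereas those in $O(1)$ and $O(\delta_{0})$ depend only on $\Phi$.

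Write $a=\sum_{\la}a_{\la}$, where $\la$ runs over the powers of $1+\delta_{0}$ and the $a_{\la}$ are bounded in $S^{m}$ and supported where $|\eta_{n}/\la-1|\leq\delta_{0}$. Let $T_{\la}$ be the corresponding operators. It suffices to prove the summable bound
\begin{equation}\label{eq:goal}
\|T_{\la}f\|_{p}\lesssim\la^{m-s+d(p)-s(p)+n\veps}.
\end{equation}
By (H1) and the support condition, $|\wh{f}(\eta)|\lesssim\lb\eta\rb^{C}$ for some $C$. Hence we may assume that $\la$ is large.

\subsubsection*{Angular decomposition}
Set $f_{\w}:=\ph_{\w}(D)\lb D\rb^{s}f$, so that $\int\|f_{\w}\|_{p}^{p}\ud\w\leq1$. The symbols $b_{\la}(z,\eta):=a_{\la}(z,\eta)\lb\eta\rb^{-s}\mathfrak{m}(\eta)$ are bounded in $S^{m-s+l/4}$, and by \eqref{eq:phi},
\[
T_{\la}f=\int_{S^{n-1}}u_{\w}\ud\w,\qquad u_{\w}(z):=\int_{\Rn}e^{i\Phi(z,\eta)}b_{\la}(z,\eta)\wh{f_{\w}}(\eta)\ud\eta.
\]
The last integrand vanishes unless $\w_{n}>0$ and
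\begin{equation}\label{eq:sector}
|\eta'/\eta_{n}-\w'/\w_{n}|\leq C_{1}\la^{-1/2},
\end{equation}
for a constant $C_{1}$. For a cube $I\subseteq I_{0}:=[-\delta_{0}/2,\delta_{0}/2]^{l}$, let $u_{I}$ be the integral of $u_{\w}$ over the $\w$ with $\w_{n}>0$ and $\w'/\w_{n}\in I$. Since $\la$ is large, $u_{\w}=0$ unless $\w'/\w_{n}\in I_{0}$, and $T_{\la}f=u_{I_{0}}$.

\subsubsection*{Straightening the rays}
For $c\in I_{0}$ we use the coordinates
\begin{equation}\label{eq:coordinates}
(y,t):=\big(\partial_{\eta}\Phi(z,(c,1)),t\big).
\end{equation}
By \eqref{eq:normal}, the differential of $z\mapsto(y,t)$ is the identity when $z=0$ and $c=0$. For small $\delta_{0}$ these maps are therefore diffeomorphisms on $\{|z|<2\delta_{0}\}$, with uniformly smooth inverses and with Jacobians in $[\frac12,2]$.

Let $\eta=\la\sigma(c+\delta\zeta,1)$, where $0<\delta\leq\delta_{0}$, $|\sigma-1|\leq\delta_{0}$ and $|\zeta|_{\infty}\leq1$. Euler's identity and Taylor's formula give
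\begin{equation}\label{eq:Taylor}
\Phi(z,\eta)=y\cdot\eta+\la\delta^{2}R,
\end{equation}
with
\[
R:=\sigma\int_{0}^{1}(1-\theta)\,\partial^{2}_{\eta'\eta'}\Phi(z,(c+\theta\delta\zeta,1))\zeta\cdot\zeta\ud\theta.
\]
We regard $R$ as a function of $(y,t)$ and of the parameters $c,\delta,\sigma,\zeta$. It is smooth in all of these, up to $\delta=0$, so all its derivatives are uniformly bounded. At $(z,c,\delta,\sigma)=(0,0,0,1)$ one has $\partial_{t}R=Q(\zeta)$. Consequently,
\begin{equation}\label{eq:gradient}
|\partial_{y}R|\leq C_{2},\qquad|\partial_{t}R-Q(\zeta)|\leq C_{2}\delta_{0}
\end{equation}
for $|z|<2\delta_{0}$, where $C_{2}=O(1)$.

\subsection{Variable-coefficient Wolff-type inequalities}

The first lemma bounds a single $u_{\w}$, and the second performs one step of decoupling.

\begin{lemma}\label{lem:sector}
One has $\|u_{\w}\|_{p}\lesssim\la^{m-s+l/4}\|f_{\w}\|_{p}$, uniformly in $\w$.
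\end{lemma}
\begin{proof}
Use \eqref{eq:Taylor} with $c=\w'/\w_{n}$ and $\delta=2C_{1}\la^{-1/2}$. By \eqref{eq:sector}, we may insert into the integral defining $u_{\w}$ a fixed cutoff $\tilde{\chi}(\zeta)$ supported in $|\zeta|\leq1$. Write $\eta=A\theta$, where $\theta=(\sigma\zeta,\sigma)$ and $A\theta:=\la(\theta_{n}c+\delta\theta',\theta_{n})$. The linear map $A$ has norm $\lesssim\la$, and $\la\delta^{2}$ is constant. So, as a function of $\theta$, the amplitude $e^{i\la\delta^{2}R}b_{\la}\tilde{\chi}$ has bounded support and derivatives $\lesssim\la^{m-s+l/4}$. Integration by parts in the kernel gives
\[
|u_{\w}(z)|\lesssim\la^{m-s+l/4}\int_{\Rn}|\det A|\,\lb A^{\top}(y-\tilde{y})\rb^{-n-1}|f_{\w}(\tilde{y})|\ud\tilde{y}.
\]
Apply Young's inequality in $y$, and integrate over $|t|\leq\delta_{0}$.
\end{proof}

\begin{lemma}\label{lem:onestep}
Let $I\subseteq I_{0}$ be a cube with center $c$ and side $\delta\geq K\la^{\veps-1/2}$. For $\nu\in\Theta_{K}$, let $I_{\nu}$ be the subcube with center $c+\delta\nu$ and side $\delta/K$. Then, uniformly in $I$,
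\[
\|u_{I}\|_{p}\leq2K^{2d(p)+\veps}\Big(\sum_{\nu\in\Theta_{K}}\|u_{I_{\nu}}\|_{p}^{p}\Big)^{1/p}+O(\la^{-\infty}).
\]
\end{lemma}
\begin{proof}
We work in the coordinates \eqref{eq:coordinates}; passing to them and back accounts for the factor $2$. Set $\mu:=\la\delta^{2}\geq\la^{2\veps}$. By \eqref{eq:Taylor},
\[
u_{I_{\nu}}=\int e_{\eta}\,g_{\nu}(\eta)\ud\eta,\qquad e_{\eta}(y,t):=e^{i(y\cdot\eta+\mu R)}b_{\la}(z,\eta).
\]
Here $g_{\nu}$ is an integral of the $\wh{f_{\w}}$, so it is bounded by a power of $\la$ for $|\eta|\lesssim\la$. By \eqref{eq:sector} and because $\la$ is large, we may restrict to those $\eta$ for which $|\sigma-1|\leq\delta_{0}$ and $|\zeta-\nu|_{\infty}\leq\frac{3}{4K}$.

Fix such an $\eta$. Denote by $(\xi,\tau)\in\Rn\times\R$ the variables dual to $(y,t)$, and let
\[
Z_{\eta}:=\{(\xi,\tau)\mid|\xi-\eta|\leq2C_{2}\mu,\ |\tau-\mu Q(\zeta)|\leq2C_{2}\delta_{0}\mu\}.
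\]
The phase in the integral defining $\wh{e_{\eta}}(\xi,\tau)$ is $\mu R-y\cdot(\xi-\eta)-t\tau$. For $(\xi,\tau)\notin Z_{\eta}$, its gradient has length $\gtrsim\mu+|\xi-\eta|+|\tau|$ by \eqref{eq:gradient}, while its higher derivatives are $\lesssim\mu$. For such $(\xi,\tau)$ and every $k$, integration by parts gives
\[
|\wh{e_{\eta}}(\xi,\tau)|\lesssim_{k}\la^{m-s+l/4}(\mu+|\xi-\eta|+|\tau|)^{-k}.
\]
By the Hausdorff--Young inequality, $F_{\nu}:=\int\F^{-1}(\mathbf{1}_{Z_{\eta}}\wh{e_{\eta}})\,g_{\nu}(\eta)\ud\eta$ therefore satisfies $\|u_{I_{\nu}}-F_{\nu}\|_{p}=O(\la^{-\infty})$.

Since $\eta'-\eta_{n}c=\la\delta\sigma\zeta$ and $\mu/(\la\delta)=\delta\leq\delta_{0}$, on $Z_{\eta}$ we have
\[
\Big(\frac{\xi'-\xi_{n}c}{\la\delta},\frac{\tau}{\mu}\Big)=(\zeta,Q(\zeta))+O(\delta_{0}).
\]
If $\delta_{0}$ is a sufficiently small multiple of $K^{-2}$, then this point lies in $\Pi_{\nu}$. Take the left-hand side, together with $\xi_{n}$, as new linear frequency coordinates, and make the dual change of the variables $(y,t)$. This multiplies all $L^{p}$ norms by the same constant. If the variable dual to $\xi_{n}$ is frozen, then $F_{\nu}$ has Fourier support in $\Pi_{\nu}$ as a function of the remaining $l+1$ variables. Apply \eqref{eq:decouple} in these variables, and integrate its $p$-th power over the frozen one. As $u_{I}=\sum_{\nu}u_{I_{\nu}}$, the lemma follows.
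\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:standard}]
Let $j$ be the largest integer with $\delta_{0}K^{-j}\geq\la^{\veps-1/2}$. Starting from $I_{0}$, apply Lemma \ref{lem:onestep} to $j$ generations of cubes. Since $2\leq K^{\veps}$ and $K^{j}\leq\la^{1/2}$, the accumulated factor is at most $\la^{d(p)+\veps}$. The number of error terms is polynomial in $\la$. Hence
\[
\|T_{\la}f\|_{p}\leq\la^{d(p)+\veps}\Big(\sum_{I}\|u_{I}\|_{p}^{p}\Big)^{1/p}+O(\la^{-\infty}),
\]
where the cubes $I$ tile $I_{0}$ and have side less than $K\la^{\veps-1/2}$. Each $u_{I}$ is an integral over a set of $\w$ of measure $\lesssim\la^{l(\veps-1/2)}$. By H\"{o}lder's inequality and Lemma \ref{lem:sector},
\[
\Big(\sum_{I}\|u_{I}\|_{p}^{p}\Big)^{1/p}\lesssim\la^{l\veps-\frac{l}{2p'}}\Big(\int_{S^{n-1}}\|u_{\w}\|_{p}^{p}\ud\w\Big)^{1/p}\lesssim\la^{m-s+l\veps+\frac{l}{4}-\frac{l}{2p'}}.
\]
Because $\frac{l}{4}-\frac{l}{2p'}=-s(p)$, this proves \eqref{eq:goal}.
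\end{proof}

\subsection{Local smoothing on manifolds}

\begin{proof}[Proof of Theorem \ref{thm:FIO}]
Decompose $T$ as in (F1) of Appendix \ref{sec:FIO}. The term with a smooth kernel is bounded, by (H1). Each other term is an operator in standard form, applied to the expression of $\psi f$ in some chart, where $\psi$ is a cutoff supported in that chart. Writing $\psi f=\sum_{\kappa}(\psi\psi_{\kappa})(\psi_{\kappa}f)$ and using (H2), we see that this expression has $\Hps$ norm $\lesssim\|f\|_{\HpsM}$. Its support lies in a fixed compact set, so Proposition \ref{prop:standard} applies.
\end{proof}

\section{Regularity of wave equations}\label{sec:wave}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Let $P:=\sqrt{-\Delta_{g}}$, and let $P_{0}$ be the projection onto $\ker P$. Denote by $P^{-1}$ the inverse of $P$ on $(\ker P)^{\perp}$, extended by zero. It is a pseudodifferential operator of order $-1$, and $P_{0}$ has a smooth kernel. The solution of \eqref{eq:wave} is
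\[
u(t)=\tfrac12\sum_{\pm}e^{\pm itP}(u_{0}\mp iP^{-1}u_{1})+tP_{0}u_{1}.
\]
The last term is controlled by (H1). Multiply the others by a cutoff in $t$ which equals $1$ on $[-t_{0},t_{0}]$. By (F2), the resulting operators on $u_{0}$ and $u_{1}$ have compactly supported kernels and lie in $I^{m-1/4}(M,M\times\R;\Ca_{\pm})$, with $m=0$ and $m=-1$ respectively.

Both $(t,y,\eta)$ and $(t,x,\xi)$ parametrize $\Ca_{\pm}$, so its projections to $T^{*}M\setminus0$ and to $M\times\R$ are submersions. Its cones are $\{\tau=\pm|\xi|_{g(x)}\}$, and these have $n-1$ nonzero principal curvatures. Now apply Theorem \ref{thm:FIO} with $s=m+d(p)-s(p)+\veps$.
\end{proof}

\appendix

\section{Fourier integral operators}\label{sec:FIO}

Let $\Ca\subseteq(T^{*}N\setminus0)\times(T^{*}M\setminus0)$ be a homogeneous canonical relation, where $\dim N=n+1$. Then $I^{\mu}(M,N;\Ca)$ denotes H\"{o}rmander's class of Fourier integral operators of order $\mu$ from $M$ to $N$ associated with $\Ca$. The \emph{cinematic curvature condition} has two parts. First, the projections of $\Ca$ to $T^{*}M\setminus0$ and to $N$ are submersions. Second, for each $z\in N$, the cone that $\Ca$ determines in $T^{*}_{z}N$ has $n-1$ nonzero principal curvatures at every point.

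We use the following classical facts.
\begin{enumerate}
\item[(F1)] (Local form; see \cite{MSS} and \cite[Proposition 6.1.4 and Section 8.1]{Sogge17}.) Let $T\in I^{m-1/4}(M,N;\Ca)$ have a compactly supported kernel, and let $\Ca$ satisfy the cinematic curvature condition. Up to an operator with a smooth compactly supported kernel, $T$ is a finite sum of operators which, in suitable charts on $M$ and $N$, read $f\mapsto T'(\psi f)$. Here $\psi$ is a cutoff in the chart on $M$, and $T'$ is in standard form as in Section \ref{subsec:standard}, with a symbol of order $m$.
\item[(F2)] (The wave group; see \cite[Theorem 1.1]{DG} and \cite[Sections 4.1 and 8.1]{Sogge17}.) The operator $P=\sqrt{-\Delta_{g}}$ is an elliptic pseudodifferential operator of order one. The maps $f\mapsto e^{\pm itP}f(x)$ belong to $I^{-1/4}(M,M\times\R;\Ca_{\pm})$, where
\[
\Ca_{\pm}=\{(x,t,\xi,\tau,y,\eta)\mid(x,\xi)=\chi_{\mp t}(y,\eta),\ \tau=\pm|\xi|_{g(x)}\}
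\]
and $\chi_{t}$ is the Hamiltonian flow of $|\xi|_{g(x)}$.
\end{enumerate}

\end{document}
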